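\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\E}{\mathbb E}
\newcommand{\irr}{\mathrm{Irr}(\mathbb G)}
\newcommand{\pol}{\mathrm{Pol}(\mathbb G)}
\newcommand{\polE}{\mathrm{Pol}_{\mathbf E}(\mathbb G)}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Rudin's inequality for compact quantum groups and the failure of its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\Lambda(p)$-constants of a Sidon set for any compact quantum group are $O(\sqrt p)$, improving Wang's bound $O(p)$ to the optimal order. For a weak Sidon set with constant $K$ the bound is $CK\sqrt p$ in the Kac case and $CK^2\sqrt p$ in general, and both powers of $K$ are optimal. The converse fails: some locally finite group contains a completely subgaussian set which is not even a finite union of Sidon sets. This answers a question of Pisier. We also show that Drury's union theorem fails for amenable discrete groups, and that in any discrete group the finite unions of Sidon sets are exactly the randomly Sidon sets.
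\end{abstract}

\maketitle

\section*{Introduction}
Four theorems form the core of the theory of Sidon sets for compact abelian groups. Rudin \cite{rudin} proved that $\|x\|_p\le CK\sqrt p\,\|x\|_2$ for $2\le p<\infty$ whenever the spectrum of $x$ lies in a Sidon set with constant $K$. Drury \cite{drury} proved that a union of two Sidon sets is Sidon. Rider \cite{rider} showed that randomly Sidon sets are Sidon, and Pisier \cite{pisier78} showed that the growth $O(\sqrt p)$ characterizes Sidon sets.

All four results extend to non-abelian compact groups; see \cite{ftr,mp,pisiergap}. For non-abelian discrete groups, Rudin's inequality is due to Picardello \cite{pic}, and the other three statements have been less well understood. Pisier \cite{pisiercs} proved a union theorem for completely Sidon sets. These can be infinite only in non-amenable groups, and he points out that no such theorem had been found for ordinary Sidon sets.

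Wang \cite{wang} brought the two settings together in the framework of compact quantum groups. Improving on \cite{bm}, he proved that Sidon sets, and more generally interpolation sets of $\mathrm M(L^\infty(\G))$, are $\Lambda(p)$-sets. His constant has the form $c_1K^{c_2}p$. He obtained the order $\sqrt p$ when the quantum dimensions are bounded, and suggested that the general estimate should be improvable \cite[Theorems 4.8 and 4.11, Remark 4.12]{wang}. Later work of Youn \cite{youn1,youn2} treats random Fourier series and central $\Lambda(p)$ inequalities; we know of no subsequent improvement of Wang's estimate. Our results are the following.

(1) \emph{Rudin's inequality.} Theorem \ref{main} gives, with an absolute constant $C$,
\[
\|x\|_p\le CK^{\beta(1-2/p)}\sqrt{p+\log K}\,\|x\|_2\le CK^\beta\sqrt p\,\|x\|_2,\qquad x\in\polE .
\]
Here $\beta=3$ under Wang's hypothesis, and $\beta=2$ for weak Sidon sets, hence for Sidon sets. If $\G$ is of Kac type, then $\beta=1$, and interpolation by one-sided multipliers is enough.

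(2) \emph{Optimality.} The values $\beta=1$ and $\beta=2$ are optimal in their classes, for every $p>2$. Outside the Kac case, the classical bound $CK\sqrt p$ is false even for Sidon sets (Theorem \ref{sharp}), and a left interpolation set need not be a $\Lambda(p)$-set at all (Theorem \ref{left}). We do not determine the best $\beta$ for two classes. It lies in $[3/2,2]$ for Sidon sets and in $[2,3]$ for interpolation sets of $\mathrm M(L^\infty(\G))$.

(3) \emph{Unions.} In a locally finite nilpotent group, the union of a Sidon set with one of its translates can fail to be Sidon (Theorem \ref{union}). An example of this kind was known for bounded orthonormal systems \cite{pisiernote}, without group structure. Rider's theorem survives in a modified form: in every discrete group, the randomly Sidon sets are the finite unions of Sidon sets (Theorem \ref{random}).

(4) \emph{The converse.} In the discussion of $\Lambda(p)_{cb}$-sets in \cite{pisiercs}, Pisier asks whether completely bounded $\Lambda(p)$-constants of order $\sqrt p$ force a set to be weak Sidon, or unconditional in the reduced C*-algebra, in particular for amenable groups. The non-Sidon sets of Hare and Mohanty \cite{hm} do not decide this, since their constants grow faster. We answer both questions negatively, and the answer remains negative if finite unions are allowed (Theorem \ref{converse}).

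\section{Preliminaries}
We use the notation of \cite{wang}, whose statements we number as in the arXiv version; see \cite{nt} for background. The letter $C$ denotes absolute constants.

\subsection{Compact quantum groups}
Let $\G$ be a compact quantum group with Haar state $h$. We write $\|\cdot\|_\infty$ and $\|\cdot\|_u$ for the reduced and universal norms on $\pol$. For $\pi\in\irr$, choose a unitary representative $u^{(\pi)}=[u_{ij}]$, of size $n=n_\pi$, whose modular matrix is
\[
Q_\pi=\mathrm{diag}(Q_1,\dots,Q_n),\qquad Q_1\ge\dots\ge Q_n>0.
\]
The quantum dimension is $d_\pi=\Tr Q_\pi=\Tr Q_\pi^{-1}$, and $\G$ is of Kac type when every $Q_\pi$ is the identity. Both $u^{(\pi)}$ and $[Q_i^{1/2}u_{ij}^*Q_j^{-1/2}]$ are unitary, that is,
\begin{equation}\label{rel}
\begin{gathered}
\sum_ku_{ik}u_{jk}^*=\sum_ku_{ki}^*u_{kj}=\delta_{ij},\\
\sum_kQ_k^{-1}u_{ik}^*u_{jk}=\delta_{ij}Q_i^{-1},\qquad \sum_kQ_ku_{ki}u_{kj}^*=\delta_{ij}Q_i .
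\end{gathered}
\end{equation}
Every $x\in\pol$ is uniquely a finite sum $x=\sum_\pi x_\pi$ with
$x_\pi=\Tr(X_\pi u^{(\pi)})=\sum_{i,j}(X_\pi)_{ji}u_{ij}$.
In these terms $\|\hat x\|_1=\sum_\pi\Tr|X_\pi|$, and the orthogonality relations read
\begin{equation}\label{l2}
\|x\|_2^2=\sum_\pi d_\pi^{-1}\|X_\pi Q_\pi^{-1/2}\|_{\hs}^2,\qquad
\|x^*\|_2^2=\sum_\pi d_\pi^{-1}\|Q_\pi^{1/2}X_\pi\|_{\hs}^2 ,
\end{equation}
where $\|x\|_2^2=h(x^*x)$. For $\bE\subset\irr$, the space $\polE$ consists of those $x$ with $X_\pi=0$ for $\pi\notin\bE$.

\subsection{Noncommutative $L^p$-spaces}
Let $D$ be the density of $h$ in Haagerup's $L^1$-space. For $x\in\pol$ we let $\|x\|_p$ be the norm of $xD^{1/p}$ in Haagerup's $L^p$-space. By Kosaki's theorem, the completions $L^p(\G)$, $1\le p<\infty$, form a complex interpolation scale \cite[Section 1.2]{wang}. Trace duality and Kaplansky's theorem give
\begin{equation}\label{dual}
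\|x\|_p=\sup\{|h(y^*x)|:y\in\pol,\ \|y\|_{p'}\le1\},\qquad 1\le p<\infty.
\end{equation}
The modular group satisfies $\sigma_t(u_{ij})=(Q_iQ_j)^{\mathrm it}u_{ij}$, and accordingly
\begin{equation}\label{mod}
D^su_{ij}=(Q_iQ_j)^su_{ij}D^s,\qquad s\ge0 .
\end{equation}
We need the noncommutative Khintchine inequality (\cite{jx}; see \cite[Theorem 1.7]{wang}). For $2\le p<\infty$, finitely many $z_k$ in a Haagerup $L^p$-space and independent random signs $\varepsilon_k$,
\begin{equation}\label{kh}
\Big(\E\Big\|\sum\varepsilon_kz_k\Big\|_p^p\Big)^{1/p}\le C\sqrt p\,
\max\Big\{\Big\|\sum z_k^*z_k\Big\|_{p/2}^{1/2},\Big\|\sum z_kz_k^*\Big\|_{p/2}^{1/2}\Big\}.
\end{equation}
By the central limit theorem it also holds for standard complex Gaussian variables.

\subsection{Multipliers and lacunary sets}
For $a\in\prod_\pi\mathbb M_{n_\pi}$, the multipliers $m_a^R$ and $m_a^L$ act on $\pol$ by $X_\pi\mapsto a_\pi X_\pi$ and $X_\pi\mapsto X_\pi a_\pi$ respectively. We write $\|m\|_{p\to p}$ for the norm of an operator on $(\pol,\|\cdot\|_p)$, and put $Q=(Q_\pi)_\pi$. By \eqref{l2}, $\|m_a^R\|_{2\to2}=\|a\|_\infty$ and the $L^2$-adjoint of $m_a^R$ is $m_{a^*}^R$. Moreover,
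\begin{equation}\label{conj}
\sigma_tm_a^R\sigma_{-t}=m^R_{Q^{\mathrm it}aQ^{-\mathrm it}} .
\end{equation}

\begin{defn}[{\cite{wang}}]
Let $\bE\subset\irr$ and $K\ge1$. The set $\bE$ is \emph{Sidon} with constant $K$ if $\|\hat x\|_1\le K\|x\|_\infty$ on $\polE$, and \emph{weak Sidon} with constant $K$ if $\|\hat x\|_1\le K\|x\|_u$ on $\polE$.

It is a \emph{right} (resp.\ \emph{left}) \emph{interpolation set} with constant $K$ if every $a\in\ell^\infty(\bE)$ has an extension $\tilde a$ to $\irr$ such that $m_{\tilde a}^R$ (resp.\ $m^L_{\tilde a}$) is bounded on $L^\infty(\G)$ with norm at most $K\|a\|_\infty$. If a single extension always serves on both sides, $\bE$ is an \emph{interpolation set of $\mathrm M(L^\infty(\G))$}.
\end{defn}

Sidon sets are weak Sidon, and weak Sidon sets are interpolation sets of $\mathrm M(L^\infty(\G))$, with the same constant. For coamenable $\G$ all these notions coincide, and they are equivalent to the unconditional Sidon property, namely the uniform boundedness of unitary multipliers on $(\polE,\|\cdot\|_\infty)$ \cite[Theorem 3.15]{wang}.

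For $2\le p<\infty$, let $\Lambda_p(\bE)$ be the least constant with $\|x\|_p\le\Lambda_p(\bE)\|x\|_2$ on $\polE$. When $p>2$, it is finite exactly when $\bE$ is a $\Lambda(p)$-set.

\section{Estimates for Fourier multipliers}
The first identity below and assertion (1) are the case $p=\infty$ of \cite[Lemma 2.5 and Proposition 2.7]{wang}; we give short proofs. Assertion (2) is what allows a one-sided hypothesis.

\begin{lem}\label{bounded}
For every $a$ we have $\|m_a^L\|_{\infty\to\infty}=\|m^R_{Q^{-1/2}a^*Q^{1/2}}\|_{\infty\to\infty}$. Moreover:

\emph{(1)} $\|Q^{1/4}aQ^{-1/4}\|_\infty^2\le\|m_a^R\|_{\infty\to\infty}\|m_a^L\|_{\infty\to\infty}$;

\emph{(2)} if $\G$ is of Kac type, then $\|a\|_\infty\le\sqrt2\,\|m_a^R\|_{\infty\to\infty}$.
\end{lem}
\begin{proof}
Let $R$ be the unitary antipode. The map $J(x)=R(x)^*$ is an antilinear isometry for $\|\cdot\|_\infty$, and $J(u_{ij})=(Q_j/Q_i)^{1/2}u_{ji}$. Evaluating on $u_{ij}$ shows that $Jm_a^LJ=m_b^R$ with $b=Q^{-1/2}a^*Q^{1/2}$. This proves the identity.

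(1) Put $c=Q^{1/4}aQ^{-1/4}$. Then $Q^{1/4}abQ^{-1/4}=cc^*$. Hence $\|c_\pi\|^2$ is an eigenvalue of $a_\pi b_\pi$, and therefore of the operator $m_a^Rm_b^R$ on $\pol$. An eigenvalue is bounded by the operator norm.

(2) By Haagerup's little Grothendieck inequality \cite[Appendix]{haa}, a bounded map $T$ from a C*-algebra to a Hilbert space satisfies
\[
\sum\|Tx_k\|^2\le\|T\|^2\Big(\Big\|\sum x_k^*x_k\Big\|+\Big\|\sum x_kx_k^*\Big\|\Big).
\]
Apply this to $T=m_a^R:C_r(\G)\to L^2(\G)$ and $x_k=\sum_ju^{(\pi)}_{kj}\eta_j$, where $\eta$ is a unit vector. By \eqref{rel}, both sums on the right equal $1$. Since $Tx_k=\sum_ju^{(\pi)}_{kj}(a_\pi\eta)_j$, the left side equals $\|a_\pi\eta\|^2$.
\end{proof}

\begin{lem}\label{stein}
Let $s\in\mathbb R$. If $\|m_a^R\|_{\infty\to\infty}\le K$ and $\|Q^saQ^{-s}\|_\infty\le K$, then
\[
\|m^R_{Q^{2s/p}aQ^{-2s/p}}\|_{p\to p}\le K,\qquad 2\le p<\infty .
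\]
\end{lem}
\begin{proof}
Consider the analytic family $T_z=m^R_{Q^{-sz}a^*Q^{sz}}$ on $\pol$. For $\mathrm{Re}\,z=0$, \eqref{conj} shows that the $L^2$-adjoint of $T_z$ has norm at most $K$ for $\|\cdot\|_\infty$. Thus $\|T_z\|_{1\to1}\le K$ by \eqref{dual}. For $\mathrm{Re}\,z=1$ we have $\|T_z\|_{2\to2}\le K$. Stein's interpolation theorem gives $\|T_{2/p}\|_{p'\to p'}\le K$. Now take adjoints and use \eqref{dual} again.
\end{proof}

\section{Sidon sets and their unions}
In this section $\G$ is the dual of a discrete group $\Gamma$, with left regular representation $\lambda$. Thus $\bE\subset\Gamma$ is Sidon with constant $K$ when $\sum|a_g|\le K\|\sum a_g\lambda(g)\|$ for all finitely supported scalar families on $\bE$. If $\Gamma$ is amenable, then $\G$ is coamenable and of Kac type. So the following example applies to all the variants of the Sidon property listed in Section 1.

\begin{thm}\label{union}
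There are a locally finite group $\Gamma$, nilpotent of class two, a Sidon set $\bE\subset\Gamma$ and a central element $z$ such that $\bE\cup z\bE$ is not a Sidon set.
\end{thm}
\begin{proof}
Let $\Gamma$ be the group generated by a sequence $(t_k)$ of anticommuting self-adjoint unitaries, and write $z$ for its central element $-1$. Then $t_k^2=z^2=e$ and $t_jt_k=zt_kt_j$ for $j\ne k$. The images of the $t_k$ form a basis of $\Gamma/\{e,z\}\cong\bigoplus\mathbb Z/2\mathbb Z$. Put $\bE=\{t_k:k\ge1\}$.

Every choice of signs on $\bE$, or on $z\bE$, is the restriction of a character of $\Gamma$. By amenability, characters extend to states of $C_r^*(\Gamma)$. Hence both sets are Sidon with constant $2$.

On the other hand, $x=(1-\lambda(z))\sum_{k\le n}\lambda(t_k)$ is self-adjoint and supported on $\bE\cup z\bE$, and
\[
x^2=2(1-\lambda(z))\Big(n+(1+\lambda(z))\sum_{j<k\le n}\lambda(t_jt_k)\Big)=2n(1-\lambda(z)).
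\]
So $\|x\|_\infty=2\sqrt n$, whereas $\|\hat x\|_1=2n$.
\end{proof}

Call $\bE\subset\Gamma$ \emph{randomly Sidon} with constant $K\ge1$ if $\sum|a_g|\le K\,\E\|\sum\varepsilon_ga_g\lambda(g)\|$ for all finitely supported scalar families on $\bE$. To describe these sets we combine the convolution device of Drury and Rider with a colouring lemma. The lemma and its proof come from the theory of majority colourings \cite{gkp,ks}.

\begin{lem}\label{colour}
Let $\bF$ be a finite set and let $P(g,g')\ge0$ be given for distinct $g,g'\in\bF$, with $\sum_{g'}P(g,g')\le M$ for all $g$, where $M>0$. For each $r\ge1$ there is a partition of $\bF$ into $r$ classes such that
$\sum_{g'\sim g,\,g'\ne g}P(g,g')\le4M/r$ for all $g$, where $\sim$ means membership of the same class.
\end{lem}
\begin{proof}
Assume $|\bF|\ge2$. Enlarge the entries so that they are positive and all row sums equal $2M$, and put zeros on the diagonal. By the Perron--Frobenius theorem, $\nu P=2M\nu$ for some positive vector $\nu$. Choose a partition minimizing $\sum_{g\sim g'}\nu_gP(g,g')$. For fixed $g$, the numbers $\nu_gP(g,g')+\nu_{g'}P(g',g)$ add up to $4M\nu_g$. By minimality, their sum over the class of $g$ is at most their sum over any other class. It is therefore at most $4M\nu_g/r$.
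\end{proof}

\begin{thm}\label{random}
A subset of a discrete group is randomly Sidon if and only if it is a finite union of Sidon sets. More precisely, a randomly Sidon set with constant $K$ is a union of $\lceil16K^2\rceil$ Sidon sets with constant $32K^4$.
\end{thm}
\begin{proof}
Deleting terms from a Rademacher sum does not increase its expected norm. Hence finite unions of Sidon sets are randomly Sidon.

For the converse it suffices, by compactness, to partition each finite subset $\bF$. We identify $C_r^*(\Gamma)^*$ with a Banach algebra of functions on $\Gamma$, on which complex conjugation is isometric. Let $\Omega=\{-1,1\}^{\bF}$. The Hahn--Banach theorem in $L^1(\Omega;C_r^*(\Gamma))$ provides functionals $\varphi_\varepsilon$, $\varepsilon\in\Omega$, with $\|\varphi_\varepsilon\|\le K$ and $\E\,\varepsilon_g\varphi_\varepsilon(g)=1$ for $g\in\bF$. Expand
\[
\varphi_\varepsilon(g)=\sum_{S\subset\bF}c_S(g)\prod_{g'\in S}\varepsilon_{g'} .
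\]
Then $c_{\{g\}}(g)=1$ and $\sum_S|c_S(g)|^2\le K^2$. Apply Lemma \ref{colour} with $P(g,g')=|c_{\{g'\}}(g)|^2$, $M=K^2$ and $r=\lceil16K^2\rceil$, and let $\bF_0$ be one of the classes.

Let $x=\sum_{g\in\bF_0}a_g\lambda(g)$. Choose $\zeta_g=\pm1$ with $\zeta_g\mathrm{Re}\,a_g\ge0$ on $\bF_0$, and put $\delta=(4K^2)^{-1}$ and
\[
\rho(\varepsilon)=\delta^{-1}\Big(\prod_{g\in\bF_0}(1+\delta\zeta_g\varepsilon_g)-1\Big),\qquad
\psi=\E_{\varepsilon,\varepsilon'}\,\rho(\varepsilon\varepsilon')\,\varphi_\varepsilon\overline{\varphi_{\varepsilon'}} .
\]
Since $\E|\rho|\le2/\delta$, we have $\|\psi\|\le8K^4$. Furthermore
\[
\psi(g)=\sum_{\emptyset\ne S\subset\bF_0}\delta^{|S|-1}|c_S(g)|^2\prod_{g'\in S}\zeta_{g'}\in\mathbb R .
\]
For $g\in\bF_0$, the term $S=\{g\}$ equals $\zeta_g$. The other singletons contribute at most $1/4$ in modulus, and the larger sets at most $\delta K^2=1/4$. Thus $\zeta_g\psi(g)\ge1/2$, and
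\[
\tfrac12\sum|\mathrm{Re}\,a_g|\le\mathrm{Re}\,\psi(x)\le8K^4\|x\|_\infty .
\]
Applying the same estimate to $\mathrm ix$ finishes the proof.
\end{proof}

\section{Relations with $\Lambda(p)$-sets}
\subsection{Rudin's inequality}
The argument of \cite{wang} applies the Khintchine inequality twice, and each application costs $\sqrt p$. We randomize once, by Haar unitaries as in \cite{ftr,mp}, and compute the two square functions from \eqref{rel}. Put
\[
\kappa(\bE)=\sup_{\pi\in\bE}\big(\|Q_\pi\|\,\|Q_\pi^{-1}\|\big)^{1/2}.
\]

\begin{prop}\label{haar}
Let $V=(V_\pi)_{\pi\in\bE}$ be independent Haar distributed unitary matrices. For $2\le p<\infty$ and $x\in\polE$,
\[
\big(\E\|m_V^Rx\|_p^p\big)^{1/p}\le C\kappa(\bE)\sqrt p\,\|x\|_2 .
\]
\end{prop}
\begin{proof}
Write $\kappa=\kappa(\bE)$. Let $G_\pi$ be independent $n_\pi\times n_\pi$ matrices with independent complex Gaussian entries of variance $1/n_\pi$. In the polar decomposition $G_\pi=V_\pi|G_\pi|$, the factor $V_\pi$ is Haar distributed and independent of $|G_\pi|$, and $\E|G_\pi|=c_\pi\mathrm{Id}$. The expected normalized traces of $|G_\pi|^2$ and $|G_\pi|^4$ are $1$ and $2$, so $c_\pi\ge2^{-1/2}$ by H\"older's inequality. Put $y^\pi_{jk}=(X_\pi u^{(\pi)})_{jk}$. Then $m_V^Rx$ is the conditional expectation, given $V$, of
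\[
\sum_\pi c_\pi^{-1}\Tr(G_\pi X_\pi u^{(\pi)})=\sum_{\pi,j,k}c_\pi^{-1}(G_\pi)_{kj}\,y^\pi_{jk}.
\]
By Jensen's inequality, \eqref{kh} and $\|D^{2/p}\|_{p/2}=1$, it is enough to show, for each $\pi\in\bE$, that $z_{jk}=y^\pi_{jk}D^{1/p}$ satisfies
\begin{equation}\label{sq}
\frac1{n}\sum_{j,k}z_{jk}^*z_{jk}\le\kappa^2\|x_\pi\|_2^2D^{2/p},\qquad
\frac1{n}\sum_{j,k}z_{jk}z_{jk}^*\le\kappa^2\|x_\pi\|_2^2D^{2/p}.
\end{equation}
We drop the index $\pi$ where possible. Since $d=\Tr Q=\Tr Q^{-1}$, we have $d/n\le\min\{Q_1,Q_n^{-1}\}$.

By \eqref{rel} and \eqref{l2},
\[
\sum_{j,k}y_{jk}^*y_{jk}\le Q_1\sum_{j,k}Q_k^{-1}y_{jk}^*y_{jk}
=Q_1\sum_{i,j}|X_{ji}|^2Q_i^{-1}=Q_1d\,\|x_\pi\|_2^2 .
\]
As $Q_1d/n\le Q_1/Q_n\le\kappa^2$, this gives the first inequality in \eqref{sq}.

For the second, \eqref{mod} gives $z_{jk}=Q_k^{-1/p}D^{1/p}w_{jk}$, where $w_{jk}=\sum_iX_{ji}Q_i^{-1/p}u_{ik}$. By unitarity of $u$,
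\[
\sum_{j,k}Q_k^{-2/p}w_{jk}w_{jk}^*\le Q_n^{-2/p}\sum_{i,j}|X_{ji}|^2Q_i^{-2/p}
\le Q_n^{-2/p}Q_1^{1-2/p}d\,\|x_\pi\|_2^2 .
\]
It remains to use $d/n\le Q_1^{2/p}Q_n^{-(1-2/p)}$.
\end{proof}

\begin{thm}\label{main}
Let $\G$ be a compact quantum group, $\bE\subset\irr$ and $K\ge1$. Assume one of the following:

\emph{(1)} $\G$ is of Kac type, $\bE$ is a left or a right interpolation set with constant $K$, and $\beta=1$;

\emph{(2)} $\bE$ is a weak Sidon set with constant $K$, and $\beta=2$;

\emph{(3)} $\bE$ is an interpolation set of $\mathrm M(L^\infty(\G))$ with constant $K$, and $\beta=3$.

\noindent Then for all $2\le p<\infty$,
\[
\Lambda_p(\bE)\le CK^{\beta(1-2/p)}\sqrt{p+\log K}\le CK^\beta\sqrt p .
\]
\end{thm}
\begin{proof}
Write $\kappa=\kappa(\bE)$. Suppose that $\|m_V^Rx\|_p\le K_p\|x\|_p$ for all unitaries $V\in\ell^\infty(\bE)$ and all $x\in\polE$. Then
$\|x\|_p=\|m_{V^*}^Rm_V^Rx\|_p\le K_p\|m_V^Rx\|_p$.
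Averaging over $V$ and applying Proposition \ref{haar} gives
\begin{equation}\label{red}
\Lambda_p(\bE)\le CK_p\kappa\sqrt p .
\end{equation}
We estimate $K_p$ and $\kappa$ in each case.

(1) Here $\kappa=1$. By the identity in Lemma \ref{bounded}, we may assume that $\bE$ is a right interpolation set. Extend $V$ to $a$ with $\|m_a^R\|_{\infty\to\infty}\le K$. Lemma \ref{bounded}(2), and Lemma \ref{stein} with $s=0$, allow $K_p=\sqrt2K$.

(2) The functional $x\mapsto\sum_\pi\Tr(X_\pi V_\pi)$ on $\polE$ extends to $\varphi\in C_u(\G)^*$ with $\|\varphi\|\le K$. Then $a_\pi=[\varphi(u_{ij}^{(\pi)})]$ extends $V$, and $\|a\|_\infty\le K$. Also $m_a^R=(\iota\otimes\varphi)\Delta$ has norm at most $K$ on $C_r(\G)$, because $\Delta$ extends to a $*$-homomorphism $C_r(\G)\to C_r(\G)\otimes C_u(\G)$. Lemma \ref{stein} allows $K_p=K$.

Next, for $\pi\in\bE$, \eqref{rel} gives $Q_n^{-1}u_{1n}^*u_{1n}\le Q_1^{-1}$ in $C_u(\G)$. Hence $1\le K\|u_{1n}\|_u\le K(Q_n/Q_1)^{1/2}$, and $\kappa\le K$.

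(3) Apply Lemma \ref{bounded}(1) to an extension of the matrix unit $e_{1n}$ placed at $\pi\in\bE$. This gives $(Q_1/Q_n)^{1/4}\le K$, so $\kappa\le K^2$. The element $Q^{-1/(2p)}VQ^{1/(2p)}$ of $\ell^\infty(\bE)$ has norm at most $\kappa^{1/p}$. Extend it to $a$ such that $m_a^R$ and $m_a^L$ have norm at most $K\kappa^{1/p}$. Lemma \ref{bounded}(1), and Lemma \ref{stein} with $s=1/4$, allow $K_p=K\kappa^{1/p}\le K^{1+2/p}$.

In all three cases, \eqref{red} gives $\Lambda_r(\bE)\le CK^{\beta+2/r}\sqrt r$ for every $r\ge2$. Let $p>2$ and $r=p+\log K$, and define $\theta\in(0,1]$ by $1/p=(1-\theta)/2+\theta/r$. Then $\theta=1-2/p+2\theta/r\le1-2/p+2/r$, and by interpolation of norms
\[
\Lambda_p(\bE)\le\Lambda_r(\bE)^\theta\le CK^{\beta(1-2/p)}K^{(2\beta+2)/r}\sqrt r .
\]
Since $K^{1/r}\le e$, this is the first bound. The second follows from $K^{4/p}\ge1+(\log K)/p$.
\end{proof}

\subsection{Optimality of the exponents}
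The Rademacher functions show that $\sqrt p$ cannot be improved. The dual of $\mathbb Z/N\mathbb Z$ is Sidon with constant $K=\sqrt N$, and a point mass shows that its $\Lambda_p$-constant is at least $K^{1-2/p}$. So the exponent in Theorem \ref{main}(1) is optimal for every $p>2$.

For the other cases we use free unitary quantum groups \cite{vdw,banica}. Given integers $m\ge1$ and $B\ge2$, define $A>1$ by $A-A^{-1}=m(B-B^{-1})$. Let
\[
Q=\mathrm{diag}(A,B^{-1},\dots,B^{-1})\in\mathbb M_{m+1},
\]
so that $\Tr Q=\Tr Q^{-1}$. Denote by $\G_{m,B}$ the compact quantum group whose universal C*-algebra is generated by elements $u_{ij}$ subject only to \eqref{rel}. The representation $u$ is irreducible, with modular matrix $Q$. By H\"older's inequality in Haagerup's spaces and \eqref{mod}, for $2\le p<\infty$,
\begin{equation}\label{lower}
\|u_{11}\|_p\ge\big\|D^{1/2-1/p}u_{11}D^{1/p}\big\|_{2}=A^{1-2/p}\|u_{11}\|_2 .
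\end{equation}

\begin{thm}\label{sharp}
\emph{(1)} For arbitrarily large $K$, there is a weak Sidon set $\bE$ with constant $K$ such that $\Lambda_p(\bE)\ge(K^2/16)^{1-2/p}$ for all $p\ge2$.

\emph{(2)} For arbitrarily large $K$, there is a Sidon set $\bE$ with constant $K$ such that $\Lambda_p(\bE)\ge(K^{3/2}/16)^{1-2/p}$ for all $p\ge2$.
\end{thm}
\begin{proof}
In both cases $\bE=\{u\}\subset\mathrm{Irr}(\G_{m,B})$, and we write $x=\Tr(Xu)$.

(1) Take $B=2$ and $m$ large. By \eqref{lower}, it suffices to show that $\bE$ is weak Sidon with constant $K=4\sqrt A$. Let $\mathcal B$ be the set of matrices $[\varphi(u_{ij})]$, where $\varphi$ runs over the unit ball of $C_u(\G_{m,2})^*$. It is convex, and convolution shows that it is stable under products. Each scalar unitary commuting with $Q$ satisfies \eqref{rel} and so defines a character. Therefore $\mathcal B$ contains all contractions commuting with $Q$.

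Put $q=(2A)^{-1/2}$. The fundamental representation
\[
w=\begin{bmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{bmatrix}
\]
of $\mathrm{SU}_q(2)$ has modular matrix $\mathrm{diag}(q^{-1},q)$, which is proportional to $\mathrm{diag}(A,1/2)$. Hence $w\oplus\mathrm{Id}_{m-1}$ satisfies \eqref{rel}. Represent $\mathrm{SU}_q(2)$ by $\alpha\xi_k=(1-q^{2k})^{1/2}\xi_{k-1}$ and $\gamma\xi_k=q^k\xi_k$ on an orthonormal basis $(\xi_k)_{k\ge0}$. The vector state at $\xi_0$ then shows that $(e_{21}-qe_{12})\oplus\mathrm{Id}_{m-1}\in\mathcal B$. Multiplying by $\pm e_{11}$ and $e_{22}$, we get $e_{21}\in\mathcal B$ and $qe_{12}\in\mathcal B$.

Every contraction $V$ can be written as $V_0+V_1e_{21}+e_{12}V_2$, where the $V_i$ are contractions commuting with $Q$. Thus $V\in(2+q^{-1})\mathcal B$, and
\[
\Tr|X|=\sup_{\|V\|\le1}|\Tr(XV)|\le(2+\sqrt{2A})\|x\|_u\le4\sqrt A\,\|x\|_u .
\]

(2) Take $m=B^2$ and $B$ large. Then $B^3/2\le A\le B^3-B+1$, and $d=A+B\le2B^3$. Write $X=X'+X''$, where $X''$ is the lower right $m\times m$ corner of $X$; the rank of $X'$ is at most $2$. By \eqref{l2},
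\[
\Tr|X'|\le\sqrt2\,\|X\|_{\hs}\le\sqrt{2Bd}\,\|x^*\|_2,\qquad
\Tr|X''|\le\sqrt m\,\|X''\|_{\hs}\le\sqrt{md/B}\,\|x\|_2 .
\]
Hence $\Tr|X|\le4B^2\|x\|_\infty$. With $K=4B^2$ we have $A\ge K^{3/2}/16$, and \eqref{lower} concludes the proof.
\end{proof}

Thus the exponent in Theorem \ref{main}(2) is optimal for every $p>2$. Also, for $p>6$, no bound linear in $K$ holds for all Sidon sets.

\subsection{One-sided interpolation sets}
The Kac assumption cannot be removed from Theorem \ref{main}(1).

\begin{thm}\label{left}
There are a compact quantum group $\G$ and a left interpolation set $\bE\subset\irr$ which is not a $\Lambda(p)$-set for any $p>2$.
\end{thm}
\begin{proof}
Let $\G$ be the dual free product of the $\G_{m,2}$, $m\ge1$, and let $\bE$ consist of their fundamental representations. By \eqref{lower}, $\Lambda_p(\bE)=\infty$ for $p>2$.

For $\pi\in\bE$ we have $Q_\pi^{-1}\le2$ and $Q_\pi\ge1/2$. Hence $\|y\|_2\le2\|y^*\|_2$ on $\polE$ by \eqref{l2}. Lemma \ref{haagerup} in the appendix then gives
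\begin{equation}\label{row}
\|y\|_\infty\le3\sqrt2\,\|y^*\|_2,\qquad y\in\polE .
\end{equation}
Extend $a\in\ell^\infty(\bE)$ by zero. By \eqref{row} and \eqref{l2},
\[
\|m_a^Lx\|_\infty\le3\sqrt2\,\|(m_a^Lx)^*\|_2\le3\sqrt2\,\|a\|_\infty\|x^*\|_2,\qquad x\in\pol .
\]
Since $\|x^*\|_2\le\|x\|_\infty$, and $\pol$ is dense in $L^\infty(\G)$ for the norm $x\mapsto\|x^*\|_2$, the multiplier extends to $L^\infty(\G)$ with norm at most $3\sqrt2\,\|a\|_\infty$.
\end{proof}

\begin{rem}
By \eqref{row}, the conjugate set $\bar\bE$ satisfies $\Lambda_p(\bar\bE)\le3\sqrt2$ for all $p$, although $\|Q_\pi^{-1}\|$ is unbounded on $\bar\bE$. So the two-sided bound on $Q_\pi$ stated for $\Lambda(p)$-sets in \cite[Proposition 4.5 and Theorem 4.7]{wang} needs a correction; the proof there treats $R$ as an isometry of $L^p(\G)$. We have not used those two statements. We do not know whether right interpolation sets are $\Lambda(p)$-sets outside the Kac case.
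\end{rem}

\subsection{The failure of the converse}
Following \cite{pisiercs}, a subset $\bE$ of a discrete group is \emph{completely subgaussian} if there is a constant $L$ such that
\begin{equation}\label{csg}
\Big\|\sum_{g\in\bE}a_g\otimes\lambda(g)\Big\|_p\le L\sqrt p\,
\max\Big\{\Big\|\sum a_g^*a_g\Big\|_{p/2}^{1/2},\Big\|\sum a_ga_g^*\Big\|_{p/2}^{1/2}\Big\}
\end{equation}
for all $2\le p<\infty$ and all finitely supported families of matrices $a_g$. This property is stable under finite unions, and it implies $\Lambda_p(\bE)\le L\sqrt p$.

In Theorem \ref{union}, characters of $\Gamma$ induce trace preserving automorphisms which change the signs on $\bE$, or on $z\bE$, arbitrarily. By \eqref{kh}, both sets are completely subgaussian. Their union is then a completely subgaussian set in an amenable group which is neither weak Sidon nor unconditional. This already answers Pisier's questions. One might still hope that completely subgaussian sets are finite unions of Sidon sets, but this is false too.

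\begin{thm}\label{converse}
There is a locally finite group containing a completely subgaussian set which is not a finite union of Sidon sets. In particular, this set is not randomly Sidon.
\end{thm}
\begin{proof}
We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{lps}. Let $\ell\equiv1\pmod4$ be prime, and let $q\equiv1\pmod{4\ell}$ be a large prime. Then $H=\mathrm{PSL}_2(\mathbb F_q)$ has a symmetric generating set $S$ with $\ell+1$ elements and the following properties. The Cayley graph has girth at least $2\log_\ell q$, and $\|\sum_{s\in S}\pi(s)\|\le2\sqrt\ell$ for every nontrivial irreducible representation $\pi$ of $H$. Recall also that such a representation has dimension at least $(q-1)/2$.

Choose primes $\ell_j\to\infty$ and then $q_j$, with associated $H_j$ and $S_j$, so that $(q_j-1)/2\ge2\sqrt{\ell_j}$ and the girth $\omega_j$ is at least $\sum_{i\le j}(\ell_i+1)$. Let $\bE_j\subset S_j$ contain exactly one element of each set $\{s,s^{-1}\}$. Put $\Gamma=\bigoplus_jH_j$ and $\bE=\bigcup_j\bE_j$.

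\emph{Sidon subsets of $\bE_j$ are small.} Write $\ell=\ell_j$. Let $\pi$ be a nontrivial irreducible representation of $H_j$, and let $\xi,\eta$ be unit vectors. The invariant vectors of $\pi\otimes\bar\pi$ form a line. The components of $\xi\otimes\bar\xi$ and $\eta\otimes\bar\eta$ on this line have norm $(\dim\pi)^{-1/2}$. Therefore
\[
\sum_{s\in S_j}|\langle\pi(s)\xi,\eta\rangle|^2
=\Big\langle\sum_{s\in S_j}(\pi\otimes\bar\pi)(s)\,\xi\otimes\bar\xi,\ \eta\otimes\bar\eta\Big\rangle
\le\frac{\ell+1}{\dim\pi}+2\sqrt\ell\le3\sqrt\ell .
\]
Let $\bF\subset\bE_j$ be Sidon with constant $K$, with $|\bF|\ge2$. Choose unimodular scalars $(a_s)_{s\in\bF}$ with sum zero. Then $\sum a_s\lambda(s)$ vanishes in the trivial representation. By the Cauchy--Schwarz inequality, its norm in every other irreducible representation is at most $(3\sqrt\ell\,|\bF|)^{1/2}$. It follows that $|\bF|\le3K^2\sqrt{\ell_j}$. Since $|\bE_j|\ge\ell_j/2$, finitely many Sidon sets cannot cover $\bE$.

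\emph{The set $\bE$ is completely subgaussian.} First let $p$ be an even integer. Split $x=\sum a_s\otimes\lambda(s)$ as $x'+x''$, where $x'$ collects the sets $\bE_j$ with $\omega_j\le p$. By the choice of the girths, $x'$ has at most $p$ terms. Hence $x'^*x'\le p\sum a_s^*a_s\otimes1$, which gives \eqref{csg} for $x'$.

Now expand $\|x''\|_p^p$. A nonzero term corresponds to a relation $s_1^{-1}s_2\cdots s_{p-1}^{-1}s_p=e$. For each $j$, the letters from $\bE_j$ describe a closed walk of length less than $\omega_j$ in the Cayley graph of $H_j$. Such a walk lies in a tree, so it crosses each edge an even number of times. Thus every element of $\bE$ occurs an even number of times in the relation. Consequently $\|x''\|_p$ does not change when the $a_s$ are multiplied by signs, and \eqref{kh} gives \eqref{csg} for $x''$.

Finally, the row and column intersection spaces on the right of \eqref{csg} form a complex interpolation scale for $p\ge2$, up to absolute constants \cite[Section 8.4]{pisierlp}. Interpolating between consecutive even integers gives \eqref{csg} for all $p$. The last assertion follows from Theorem \ref{random}.
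\end{proof}

\appendix
\section*{Appendix: A Haagerup inequality}
\renewcommand{\thesection}{A}
\setcounter{thm}{0}
\setcounter{equation}{0}
Inequalities of the following type are due to Vergnioux \cite{verg} and Brannan \cite{brannan} in the Kac case. We need a constant independent of the modular matrices, so we include the usual creation and annihilation argument.

\begin{lem}\label{haagerup}
For $\G$ and $\bE$ as in the proof of Theorem \ref{left},
\[
\|x\|_\infty\le\sqrt2\,(\|x\|_2+\|x^*\|_2),\qquad x\in\polE .
\]
\end{lem}
\begin{proof}
By \cite{banica,swang}, $\irr$ is indexed by the words in the alphabet $\bE\cup\bar\bE$. For a letter $v$ and a word $w$, we have $v\otimes w=vw\oplus w'$ if $w=\bar vw'$, and $v\otimes w=vw$ otherwise. Since $d_v\ge2$, induction on the length of $w$ gives $d_{vw}\ge(d_v-1)d_w\ge d_w$. In particular $d_vd_w\le2d_{vw}$.

Let $P_w$ be the projection of $L^2(\G)$ onto the coefficients of $w$. Take $y=\Tr(Yu^{(v)})$ and $\xi=\Tr(Zu^{(w)})$, and let $W$ be an isometric intertwiner from $vw$ to $v\otimes w$. Then $P_{vw}(y\xi)$ has coefficient matrix $W^*(Y\otimes Z)W$, and $WQ_{vw}=(Q_v\otimes Q_w)W$. So \eqref{l2} gives
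\[
\|P_{vw}(y\xi)\|_2^2=d_{vw}^{-1}\big\|W^*(YQ_v^{-1/2}\otimes ZQ_w^{-1/2})W\big\|_{\hs}^2
\le2\|y\|_2^2\|\xi\|_2^2 .
\]
For a polynomial $y=\sum_vy_v$ supported on the letters, define the operator $y^+=\sum_{v,w}P_{vw}y_vP_w$ on $L^2(\G)$. Distinct pairs $(v,w)$ give distinct words $vw$, so $\|y^+\|\le\sqrt2\,\|y\|_2$. By the fusion rules, left multiplication by $x$ equals $x^++((x^*)^+)^*$, and the lemma follows.
\end{proof}

\end{document}
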